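\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\begin{document}

\title[The Spectrum Singularity Average for General $\beta$]
{Random Matrix Theory and the Spectrum Singularity Average for General $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average over the circular $\beta$-ensemble of a weight with two Fisher--Hartwig singularities generates its gap probabilities, spacing distributions and two-point correlation. For $\beta=2$ it is a $\tau$-function of the sixth Painlev\'e system, and Forrester and Witte found three terms of its expansion at each of $t=0,1,\infty$, for non-resonant parameters. We give the complete convergent expansions at these points, with explicit coefficients, for every $\beta>0$ and with the resonant cases included. An estimate uniform in the matrix size then carries the expansion at $t=1$ into the bulk scaling limit. This gives, for every $\beta>0$, the short-distance expansion to all orders of the gap probabilities and the pair correlation of the $\Sine$ process. Suitably bracketed, these series converge at every distance, and they converge absolutely unless $\beta$ is a Liouville number.
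\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectrum singularity average}
The eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$ of the circular $\beta$-ensemble have a density proportional to $\prod_{j<k}|e^{i\theta_k}-e^{i\theta_j}|^\beta$. Many of their statistics are values of one integral. With $\ga=\beta/2$ and $0<\phi<2\pi$, this is
\begin{equation}\label{A}
A_N(\phi)=\int_{0<\theta_1<\dots<\theta_N<2\pi}\ \prod_{j<k}\Big(2\sin\frac{\theta_k-\theta_j}2\Big)^{2\ga}\prod_{l=1}^N w(\theta_l)\frac{d\theta_l}{2\pi},
\end{equation}
where
\begin{equation}\label{w}
w(\theta)=e^{\kappa(\pi-\theta)}\Big(2\sin\frac\theta2\Big)^a\times
\begin{cases}\eta\,\big(2\sin\frac{\phi-\theta}2\big)^b,&0<\theta<\phi,\\[2pt]
\big(2\sin\frac{\theta-\phi}2\big)^b,&\phi<\theta<2\pi,\end{cases}
\end{equation}
and $\Re a,\Re b>-1$, $\kappa,\eta\in\CC$. For $a=b=\kappa=0$ it generates the probabilities of finding $k$ eigenvalues in $(0,\phi)$. For $a=b=\beta$, $\kappa=0$ it generates the spacing distributions, and at $\eta=1$ it gives the two-point correlation.

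We write $t=e^{i\phi}$ and $\sigma=a+b$. If the $\theta_l$ are placed in order on the broken line from $0$ to $\phi$ to $2\pi$, every sine above has positive real part. Taking principal powers, $A_N$ is therefore holomorphic in the strip $0<\Re\phi<2\pi$, that is for $t\notin[0,\infty)$. It is also holomorphic in the parameters, including $\ga$ for $\Re\ga>0$.

\subsection{Historical Overview}
For $\beta=2$, with $a=2\omega_1$, $b=2\mu$ and $\kappa=\omega_2$, (\ref{A}) is the Toeplitz determinant which Forrester and Witte identified as a $\tau$-function for Painlev\'e VI \cite{FW04}. In \cite[Prop.~2.1]{FW} they computed its boundary conditions at $t=0,1,\infty$, each consisting of two analytic terms and one non-analytic term, and compared them with Jimbo's expansions \cite{Ji}. The resonant cases, in which $\sigma$ or $(b-a)/2\pm i\kappa$ is an integer, were left aside. The full series for a generic $\tau$-function was later proposed by Gamayun, Iorgov and Lisovyy \cite{GIL12}, and one proof is given in \cite{GL}. The determinant of \cite{FW04} and its confluent limits are treated from this viewpoint in \cite{GIL13}. All of this is specific to $\beta=2$.

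For general $\beta$ the determinant is lost, but a linear differential system of rank $N+1$ remains. For Selberg integrals on real intervals its connection problem was solved by Mimachi \cite{Mi} and by Forrester and Rains \cite{FR}, building on Aomoto \cite{Ao} and on Dotsenko and Fateev \cite{DF}. Its Frobenius solutions are double Selberg averages, which can be expanded in Jack polynomials \cite{IO}. These works concern fixed $N$.

As $N\to\infty$ the points $N\theta_l$ converge in distribution to the $\Sine$ process of density $1/2\pi$ \cite{KS,Na,VV}. Convergent power series for its pair correlation $\rho_2(0,s)$ are known when $\beta$ is even \cite[Ch.~13]{Fo}, \cite{QV}. For general $\beta$ there are stochastic representations \cite{QV,AN}, and $\rho_2$ is analytic in $\beta$ \cite{LQVV}. At short distance, the leading term $C_\beta s^\beta$ is in \cite{AN}. Fang found the first correction, whose relative order is $s^2$, $s^2\log s$ or $s^{1+2\beta}$ according as $\beta>\frac12$, $\beta=\frac12$ or $\beta<\frac12$ \cite{Fa1,Fa2}. He also found the correction of order $s^4$ when $\beta>\frac32$ \cite{Fa3}. These papers treat higher correlations too, which we do not. We know of no earlier expansion to all orders that is valid for general $\beta$, either for $\rho_2$ or for the gap probabilities.

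Section \ref{sec2} prepares the linear system. In Section \ref{sec3} we extend the boundary conditions of \cite{FW} to all orders, all $\beta>0$ and all parameters (Theorem \ref{thm1}). The strategy there is that of \cite{FR}, applied to the contours of (\ref{A}).

In Section \ref{sec4} we pass to the limit $N\to\infty$ (Theorem \ref{thm2}). The new difficulty is that infinitely many series now occur, and for irrational $\beta$ their poles in $\sigma$ are dense on the real axis. One outcome is that for every $\beta>0$
\[
\rho_2(0,s)=C_\beta\,s^\beta\sum_{m,l\ge0}\Pi_{m,l}(\log s)\,s^{m+\beta m(m+3)/2+l},
\]
with explicit polynomials $\Pi_{m,l}$. The isomonodromy questions of \cite{FW}, which belong to $\beta=2$, are not pursued here.

\section{The Linear System and its Frobenius Solutions}\label{sec2}

We first list the known results that will be used; see \cite[Ch.~4, 12]{Fo} and \cite[\S VI.10]{Ma}. The Selberg and Morris integrals are
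\begin{align}
S_m(a,b)&:=\int_{0<u_1<\dots<u_m<1}\prod_l u_l^a(1-u_l)^b\prod_{j<k}(u_k-u_j)^{2\ga}\,du\notag\\
&=\prod_{j=0}^{m-1}\frac{\Gamma(a+1+\ga j)\Gamma(b+1+\ga j)\Gamma(\ga(j+1))}{\Gamma(a+b+2+\ga(m+j-1))\Gamma(\ga)},\label{Sel}\\
M_n(\sigma)&:=\prod_{j=0}^{n-1}\frac{\Gamma(\sigma+1+\ga j)\Gamma(\ga(j+1))}{\Gamma(\frac\sigma2+i\kappa+1+\ga j)\Gamma(\frac\sigma2-i\kappa+1+\ga j)\Gamma(\ga)}.\label{Mor}
\end{align}
The second is the value of (\ref{A}) for $n$ points and the weight $e^{\kappa(\pi-\theta)}(2\sin\frac\theta2)^\sigma$. Outside the range of convergence, $S_m$ and $M_n$ denote the products.

Let $P_\la$ be the monic Jack symmetric functions with parameter $1/\ga$, and let $Q_\la$ be the dual basis. Their coefficients are holomorphic for $\Re\ga>0$. For $\ga>0$ the coefficients are real, and $Q_\la$ is a positive multiple of $P_\la$. If $X,Y$ are any assignments of values to the power sums $p_k$, the Cauchy identity reads
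\begin{equation}\label{Cauchy}
\sum_\la x^{|\la|}P_\la[X]Q_\la[Y]=\exp\Big(\ga\sum_{k\ge1}\frac{x^k}kp_k[X]p_k[Y]\Big).
\end{equation}
The value $P_\la(1^n)$ vanishes if $\la$ has more than $n$ rows. It is a polynomial in $n$ of degree $|\la|$, with leading coefficient
\[
\pi_\la=\prod_{\square\in\la}\frac{\ga}{\mathrm{arm}(\square)+\ga\,(\mathrm{leg}(\square)+1)}.
\]
Put $[z]_\la=\prod_{(p,q)\in\la}(z+q-1-\ga(p-1))$, where $p$ is the row of a box. Kadell's formula \cite{Ka} for the average with respect to the density in (\ref{Sel}) is
\begin{equation}\label{Kad}
\langle P_\la\rangle_m^{a,b}=P_\la(1^m)\frac{[a+1+\ga(m-1)]_\la}{[a+b+2+2\ga(m-1)]_\la}.
\end{equation}
The same formula holds when $[0,1]$ is replaced by the unit circle cut at $1$. In that case only $\Re b>-1$ is needed, and the normalisation is a Morris integral \cite[Ch.~12]{Fo}. By linearity, (\ref{Kad}) defines the average of any symmetric polynomial as a rational function of the parameters.

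Throughout, $0\le m\le N$, $n=N-m$, and
\begin{equation}\label{em}
e_m=m(1+a+b)+\ga m(m-1).
\end{equation}
Define a power series in $x$, with constant term $1$, by
\begin{multline}\label{F}
F_m(a,b,c;x)=\Big\langle\prod_{l=1}^m(1-xu_l)^c\\
\times\sum_{\la:\,\ell(\la)\le n}x^{|\la|}P_\la(1^n)\frac{[-1-a-b-c-\ga(N+m-1)]_\la}{[-a-b-2\ga m]_\la}\,Q_\la[Y]\Big\rangle_m^{a,b},
\end{multline}
where $p_k[Y]=-b/\ga-2\sum_{l=1}^m u_l^k$. Each coefficient is a finite sum which is evaluated by (\ref{Kad}).

Now consider
\[
U=\prod_{l=1}^Nu_l^a(u_l-x)^b(1-u_l)^c\prod_{j<k}(u_k-u_j)^{2\ga}.
\]
By a \emph{cycle} we mean a domain of integration obtained by placing the $u_l$ in order on arcs with endpoints in $\{0,x,1\}$, together with a continuous branch of $U$. The arcs vary smoothly with $x$, and their interiors avoid these three points and one another. The next lemma is known \cite{FR}. We include the proof, by Aomoto's method, since we need it for complex contours.

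\begin{lemma}\label{rank}
Suppose that $a,b,c,\ga$ have real parts greater than $2$. On a simply connected domain in $\CC\setminus\{0,1\}$, the integrals of $U$ over cycles span a space of functions of $x$ of dimension at most $N+1$.
\end{lemma}

\begin{proof}
Put $y_l=u_l-x$. Let $E_p$ be the elementary symmetric polynomials in the $y_l$, with superscripts marking omitted variables, and set $J_p=\int UE_p\,du$ for $0\le p\le N$. Since $U$ vanishes on every face of a cycle, no boundary terms arise below. From $E_p=E_p^{(l)}+y_lE_{p-1}^{(l)}$ we get
\[
J_p'=-b\int U\sum_l\frac{E_p^{(l)}}{y_l}\,du-(b+1)(N-p+1)J_{p-1}.
\]
Let $g(u)=u(1-u)$. The identity $\int\sum_l\partial_{u_l}\big(Ug(u_l)E_p^{(l)}\big)du=0$ gives
\[
b\,g(x)\int U\sum_l\frac{E_p^{(l)}}{y_l}\,du=-\int UZ_p\,du,
\]
where
\begin{multline*}
Z_p=\sum_lE_p^{(l)}\Big((a+1)(1-u_l)-(c+1)u_l+b(1-u_l-x)\Big)\\
+2\ga\sum_{j<k}\Big((1-u_j-u_k)E_p^{(jk)}-(g(x)+y_jy_k)E_{p-1}^{(jk)}\Big).
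\end{multline*}
This is symmetric and of degree at most one in each variable. It is therefore a combination of $E_0,\dots,E_N$ with coefficients polynomial in $x$. Hence $J=(J_0,\dots,J_N)$ satisfies $x(1-x)J'=\mathsf M(x)J$, where the polynomial matrix $\mathsf M$ does not depend on the cycle.
\end{proof}

\begin{lemma}\label{frob}
For $\Re\ga>0$ the function $F_m$ is meromorphic in $(a,b,c,\ga)$ and holomorphic in $|x|<1$. Its poles lie on the hyperplanes $a+b+\ga j\in\ZZ$, $0\le j\le 2N-2$. For generic $a,b,c$ with real parts greater than $-1$, the function $x^{e_m}F_m$ is a constant multiple of the integral of $U$ over a cycle.
\end{lemma}

\begin{proof}
Place $m$ points on the segment $[0,x]$ and $n$ points on the unit circle cut at $1$. Write them as $xu_l$ and $1/v_j$ respectively, and put $d=-2-a-b-c-2\ga(N-1)$. Up to a constant, $U\,du$ becomes the product of $x^{e_m}$, the Selberg density in $u$ with exponents $(a,b)$, its circular version in $v$ with exponents $(d,c)$, and
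\[
\prod_l(1-xu_l)^c\prod_j(1-xv_j)^b\prod_{l,j}(1-xu_lv_j)^{2\ga}.
\]
By (\ref{Cauchy}) the last two products equal $\sum_\la x^{|\la|}P_\la(v)Q_\la[Y]$. Averaging over $v$ by (\ref{Kad}) gives (\ref{F}), because $c+d+2+2\ga(n-1)=-a-b-2\ga m$. This proves the last assertion.

The meromorphic continuation of the double integral is a simple case of \cite{At}. In each of the two simplices, every singular factor is, up to a positive analytic function, a product of powers of sums of gaps between neighbouring points or endpoints. Split the simplex according to the order of the sizes of the gaps, and use the ratios of successive gaps as coordinates on a cube. Each sum of gaps is then a monomial times a positive analytic function. Integration by parts now continues the integral to all values of the parameters, holomorphically in $|x|<1$ and with poles independent of $x$.

Thus $F_m$ is meromorphic. By (\ref{Kad}) and (\ref{F}) its Taylor coefficients have poles only on the stated hyperplanes. By the maximum principle $F_m$ has no others.
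\end{proof}

\section{Boundary Conditions}\label{sec3}

From now on
\begin{equation}\label{cnu}
c=-1+i\kappa-\frac\sigma2-\ga(N-1),\qquad \nu=\frac{b-a}2+i\kappa .
\end{equation}
Let $\{j\}=\sin\pi\ga j/\sin\pi\ga$ and $\{j\}!=\{1\}\cdots\{j\}$. The dependence of the expansions on $\eta$ is carried by the polynomials
\begin{multline}\label{W}
W_m=\sum_{h+j+k=m}(-1)^{h+k}\eta^je^{\pi\kappa(j+k-h)}\frac{\{m\}!}{\{h\}!\{j\}!\{k\}!}\\
\times\frac{\prod_{p=1}^k\sin\pi(a+\ga(m-p))\prod_{p=1}^h\sin\pi(b+\ga(m-p))}{\prod_{p=1}^{h+k}\sin\pi(\sigma+\ga(2m-1-p))}
\end{multline}
and
\begin{equation}\label{D}
D_m(z)=\prod_{p=0}^{m-1}\frac{e^{-i\pi(z+\ga p)}-\eta\,e^{i\pi(z+\ga p)}}{2\pi i}.
\end{equation}
The quotient of factorials in (\ref{W}) is a Gaussian multinomial coefficient. It is a Laurent polynomial in $e^{i\pi\ga}$, with non-negative coefficients whose sum is $m!/(h!j!k!)$.

\begin{theorem}\label{thm1}
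Let $\beta>0$, $\Re a,\Re b>-1$ and $\kappa,\eta\in\CC$. All powers below are principal.

{\rm(a)} Suppose $\sigma+\ga j\notin\ZZ$ for $0\le j\le2N-2$. For $|1-t|<1$, $\Im t>0$,
\begin{equation}\label{exp1}
A_N=t^{-Nb/2}\sum_{m=0}^NK_m\,\big(i(1-t)\big)^{e_m}F_m(a,b,c;1-t),
\end{equation}
where $K_m=(2\pi)^{-m}W_m\,S_m(a,b)\,M_n(\sigma+2\ga m)$.

{\rm(b)} Suppose $\nu+\ga j\notin\ZZ$ for $|j|\le N-1$. For $|t|<1$, $t\notin[0,1)$,
\begin{equation}\label{exp0}
A_N=(-t)^{-Nb/2}\sum_{m=0}^NL_m\,(-t)^{m(\nu-\ga n)}F_m(c,b,a;t),
\end{equation}
where
\[
L_m=D_n(\tfrac a2-i\kappa)\,D_m(\tfrac b2)\,S_n(\nu-1+\ga(m-n+1),a)\,S_m(-\nu-1+\ga(n-m+1),b).
\]

{\rm(c)} For $|t|>1$, $t\notin(1,\infty)$, the expansion and its condition are obtained from {\rm(b)} by replacing $t$ by $1/t$, and $i$ by $-i$ in $c$, $\nu$, $D_m$ and $L_m$.

{\rm(d)} Without the non-resonance conditions these formulae remain true if each summand, prefactor included, is replaced by its constant term at $\ep=0$. Here one substitutes $(a,b)\mapsto(a+\frac\ep2,b+\frac\ep2)$ in {\rm(a)}, and $\kappa\mapsto\kappa+\ep$ in {\rm(b)} and {\rm(c)}. Each summand is then the same power of the local variable, multiplied by a polynomial in its logarithm whose coefficients are holomorphic in the unit disc.
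\end{theorem}

\begin{proof}
\emph{Step 1: the form of the expansions.} In this step $\ga$ may be complex. Put $u=1-e^{i\theta}$ and $x=1-t$. We have
\[
2\sin\frac{\theta'-\theta}2=i(u'-u)e^{-i(\theta+\theta')/2},\qquad d\theta=\frac{i\,du}{1-u}.
\]
So $t^{Nb/2}A_N$ is a combination, with constant coefficients, of integrals of $U$ over cycles, with $c$ given by (\ref{cnu}). Since $\kappa$ is free, $a,b,c,\ga$ are independent parameters.

Take them generic, with real parts greater than $2$. The $N+1$ functions $x^{e_m}F_m$ have distinct exponents, so they are linearly independent. Lemmas \ref{rank} and \ref{frob} then give (\ref{exp1}) with some constants $K_m$. Cramer's rule expresses $K_m$ as a quotient of Wronskians at a fixed $t$. Hence $K_m$ is meromorphic on the whole domain $\Re a,\Re b>-1$, $\Re\ga>0$, and (\ref{exp1}) persists there as an identity of meromorphic functions.

The substitution $u\mapsto1-u$ exchanges $(a,x)$ with $(c,t)$, and it turns $e_m$ into $m(\nu-\ga n)$. So (\ref{exp0}) also holds, with some meromorphic $L_m$. It remains to compute each constant at the generic points of a set that is open in $(a,b,\kappa,\eta)$ and in real $\ga$.

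\emph{Step 2: $K_m$ as a limit.} Take $0<\ga<1/(2N)$ and
\begin{equation}\label{dom}
-2\ga m<\Re(1+\sigma)<-2\ga(m-1),
\end{equation}
which is compatible with $\Re a,\Re b>-1$. As $e_{k+1}-e_k=1+\sigma+2\ga k$, the exponent $e_m$ has strictly smaller real part than the others. Therefore $K_m=\lim_{\phi\downarrow0}\phi^{-e_m}A_N(\phi)$.

Represent the points by angles $\vartheta_0,\dots,\vartheta_{N-1}\in(-\pi,\pi)$, labelled so that $|\vartheta_j|$ increases. For $j<k$ we have $|2\sin\frac{\vartheta_k-\vartheta_j}2|\le2|\vartheta_k|$. For $\phi<1$ the integrand is thus bounded by $C\prod_jf_j(\vartheta_j)$, where
\[
f_j(\vartheta)=|\vartheta|^{\Re a+2\ga j}|\vartheta-\phi|^{\Re b}.
\]
For $j<m$ put $\vartheta_j=\phi u_j$. These $m$ factors then give $\phi^{\Re e_m}$ times functions that are independent of $\phi$, and integrable on $\RR$ by (\ref{dom}). For $j\ge m$, (\ref{dom}) shows that $f_j\to|\vartheta|^{\Re\sigma+2\ga j}$ in $L^1(-\pi,\pi)$. The majorant therefore converges in $L^1$, and we may take the limit under the integral sign.

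In the limit, each of the $n$ outer points sees a single singularity, of exponent $\sigma+2\ga m$. The weight (\ref{w}) contributes $e^{-\pi\kappa}$, $\eta e^{\pi\kappa}$ or $e^{\pi\kappa}$ for each inner point in $(-\infty,0)$, $(0,1)$ or $(1,\infty)$ respectively. Hence
\begin{equation}\label{Klim}
K_m=(2\pi)^{-m}M_n(\sigma+2\ga m)\sum_{h+j+k=m}\eta^je^{\pi\kappa(j+k-h)}I(h,j,k).
\end{equation}
Here $I(h,j,k)$ is the integral of $\prod|u_l|^a|1-u_l|^b\prod|u_l-u_{l'}|^{2\ga}$ over ordered configurations with $h$, $j$ and $k$ points in these three intervals.

\emph{Step 3: the inner integrals.} We use the contour argument of \cite{DF}. Fix $m-1$ points, distributed as $(h,j,k)$. The function $u^a(u-1)^b\prod_l(u-u_l)^{2\ga}$ is holomorphic in either half-plane, and by (\ref{dom}) it is $O(|u|^{-1-\delta})$ for some $\delta>0$. Its integral along either side of $\RR$ is therefore zero. Integrate also over the fixed points, and sum the geometric series of phases on each interval. The result is
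\[
X_++e^{\pm i\pi B}X_0+e^{\pm i\pi(A+B)}X_-=0,
\]
where $A=a+\ga(h+j)$, $B=b+\ga(j+k)$ and
\begin{gather*}
X_+=\{k+1\}I(h,j,k+1),\qquad X_0=\{j+1\}I(h,j+1,k),\\
X_-=\{h+1\}I(h+1,j,k).
\end{gather*}
Consequently
\[
X_+=-\frac{\sin\pi(a+\ga(m-1-k))}{\sin\pi(\sigma+\ga(m-1+j))}X_0,\qquad
X_-=-\frac{\sin\pi(b+\ga(m-1-h))}{\sin\pi(\sigma+\ga(m-1+j))}X_0.
\]
Start from $I(0,m,0)=S_m(a,b)$ and move the points out of $(0,1)$ one at a time. This shows that the sum in (\ref{Klim}) is $W_mS_m(a,b)$. Under the condition of (a) no factor in (\ref{exp1}) has a pole, so (a) is proved.

\emph{Step 4: the constants $L_m$.} Take $\ga>0$ and
\begin{equation}\label{dom0}
\ga(n-m-1)<\Re\nu<\ga(n-m+1).
\end{equation}
Then the $m$th term of (\ref{exp0}) has the exponent of smallest real part. Let $\phi=\pi+iH$ with $H\to+\infty$, so that $-t=e^{-H}$. The two arcs are
\[
\theta=(i+\pi/H)y\quad\text{and}\quad\theta=2\pi+(i-\pi/H)y,\qquad 0<y<H.
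\]
Label the points by increasing height, $y_0<\dots<y_{N-1}$, and put $\chi_a(y)=\min(1,y)^{\Re a}$. Each pair contributes at most $Ce^{\ga|y_k-y_j|}$. For $H\ge1$ the integrand is therefore bounded by
\[
Ce^{NH\Re b/2}\prod_j\chi_a(y_j)\chi_b(H-y_j)e^{\alpha_jy_j},\qquad\alpha_j=\ga(2j-N+1)-\Re\nu .
\]
By (\ref{dom0}), $\alpha_j<0$ for $j<n$ and $\alpha_j>0$ for $j\ge n$. Also $\sum_{j\ge n}\alpha_j=m(\ga n-\Re\nu)$. Use the height as the variable for the lower $n$ points, and the depth $H-y_j$ for the upper $m$ points. After division by $|(-t)^{-Nb/2+m(\nu-\ga n)}|$ the majorant converges in $L^1$. So once more we may take the limit under the integral sign.

In what follows the upper sign refers to the first arc and the lower sign to the second.
\begin{itemize}
\item For a lower point at height $y$ we have $d\theta\to\pm i\,dy$ and $2\sin\frac\theta2\to\pm2i\sinh\frac y2$. The rest of the weight, apart from $\eta$, is asymptotic to $e^{\pm\pi\kappa-i\kappa y}e^{b(H-y)/2}$.
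\item For an upper point at depth $y$ we have $d\theta\to\pm i\,dy$ and $2\sin\frac{\pm(\phi-\theta)}2\to\pm2i\sinh\frac y2$. The rest of the weight, apart from $\eta$, is asymptotic to $e^{(a/2-i\kappa)(H-y)}$.
\item Two points of the same group, with variables $y<y'$, contribute $(\pm2i\sinh\frac{y'-y}2)^{2\ga}$. The sign is that of the point with variable $y'$.
\item A lower point and an upper point, with variables $y$ and $y'$, contribute asymptotically $e^{\ga(H-y-y')}$.
\end{itemize}
The phases thus factorise over the points. Consider the point whose variable exceeds exactly $p$ others in its group. Summing over its two arcs, with the factor $\eta$ on the first and the normalisation $1/2\pi$, gives the factor with index $p$ in $D_n(\frac a2-i\kappa)$ or in $D_m(\frac b2)$. The powers of $e^H$ combine to $(-t)^{-Nb/2+m(\nu-\ga n)}$.

What is left for the lower group is
\[
\int_{0<y_1<\dots<y_n}\prod_le^{-(i\kappa+b/2+\ga m)y_l}\big(2\sinh\tfrac{y_l}2\big)^a\prod_{j<k}\big(2\sinh\tfrac{y_k-y_j}2\big)^{2\ga}dy .
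\]
The substitution $u_l=e^{-y_l}$ turns this into $S_n(\nu-1+\ga(m-n+1),a)$. The integral for the upper group is the same, with $(a,b,\kappa,n,m)$ replaced by $(b,a,-\kappa,m,n)$. This gives $L_m$. Under the condition of (b) no factor in (\ref{exp0}) has a pole, so (b) is proved.

\emph{Step 5: the remaining cases.} Conjugating $\phi$ and all the parameters conjugates $A_N$, and this turns (b) into (c). For (d), the deformed parameters are non-resonant for small $\ep\ne0$, and $A_N$ is holomorphic at $\ep=0$. By Lemma \ref{frob} each summand is a power, with exponent linear in $\ep$, multiplied by a function that is meromorphic in $\ep$ and holomorphic in the unit disc. Taking constant terms gives (d).
\end{proof}

\begin{remark}
Put $\beta=2$ and $\eta=(1-\xi^*)e^{-2\pi i\mu}$; the phase reflects the branch of $(1+tz)^{2\mu}$ used in \cite{FW}. The three terms given at each point in \cite[Prop.~2.1]{FW} correspond to the first two terms of the summand $m=0$ and the first term of the summand $m=1$. They need not be the largest terms. By (\ref{dom0}), the dominant exponent at $t=0$ belongs to the $m\in\{0,\dots,N\}$ nearest to $(N-\Re\nu/\ga)/2$.
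\end{remark}

\section{Boundary Conditions in the Bulk Scaling Limit}\label{sec4}

In this section $\beta>0$ is fixed, and the parameters are \emph{admissible}: $\Re a,\Re b,\Re\sigma>-1$, $\kappa\in\RR$ and $\eta\in\CC$. Then $M_N(\sigma)\ne0$. We write $\|z\|$ for the distance from $z\in\CC$ to $\ZZ$.

With (\ref{cnu}), the quotient of Pochhammer symbols in (\ref{F}) does not depend on $N$. It equals
\[
r_\la=\frac{[-\frac\sigma2-i\kappa-\ga m]_\la}{[-\sigma-2\ga m]_\la}.
\]
For all $m\ge0$ define the formal power series and constants
\begin{align}
G_m(s)&=e^{-ibs/2}\Big\langle e^{-i\ga s(u_1+\dots+u_m)}\sum_\la(-is)^{|\la|}\pi_\la r_\la Q_\la[Y]\Big\rangle_m^{a,b},\label{G}\\
\Omega_m&=\Gamma(\ga)^m\,\frac{\prod_{j=0}^{m-1}\Gamma(\frac\sigma2+i\kappa+1+\ga j)\Gamma(\frac\sigma2-i\kappa+1+\ga j)}{\prod_{j=0}^{2m-1}\Gamma(\sigma+1+\ga j)},\notag\\
V_m&=(2\pi)^{-m}\ga^{e_m}S_m(a,b)\,\Omega_m .\notag
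\end{align}
Let $T_{m,l}$ be the coefficient of $s^l$ in $W_mV_mG_m(s)$. Let $T_{m,l}(\ep)$ be its value at $(a+\frac\ep2,b+\frac\ep2)$, which is meromorphic near $\ep=0$. Define the polynomial
\begin{equation}\label{Pi}
\Pi_{m,l}(y)=\text{the constant term at $\ep=0$ of }\ T_{m,l}(\ep)\,e^{m\ep y}.
\end{equation}
If $\sigma+\ga j\notin\ZZ$ for $0\le j\le2m+l$, then simply $\Pi_{m,l}=T_{m,l}$.

\begin{theorem}\label{thm2}
For every $\beta>0$ and all admissible parameters, the limit
\[
\cA(s)=\lim_{N\to\infty}A_N(s/N)/M_N(\sigma)
\]
exists, locally uniformly in $\Re s>0$ and in $\eta$. It continues holomorphically to the Riemann surface of $\log s$. We have $\deg\Pi_{m,l}\le m+2\sqrt l$, and
\begin{equation}\label{main}
\cA(s)=\sum_{m,l\ge0}\Pi_{m,l}(\log s)\,s^{e_m+l}
\end{equation}
in the following senses.

{\rm(i)} For every $\Lambda$, the sum of the terms with $\Re e_m+l<\Lambda$ differs from $\cA(s)$ by $O(s^{\Lambda-1})$ as $s\downarrow0$.

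{\rm(ii)} There are numbers $\Lambda_k\in[k,k+1]$, depending only on $\beta$ and $\sigma$, such that the partial sums with $\Lambda=\Lambda_k$ converge to $\cA(s)$ as $k\to\infty$. The convergence is locally uniform on the whole Riemann surface, and in $\eta$.

{\rm(iii)} Suppose there are $c_0,\tau>0$ such that, for each $j\ge0$, the distance $\|\sigma+\ga j\|$ is either zero or at least $c_0(1+j)^{-\tau}$. Then {\rm(\ref{main})} converges absolutely for all $s$.
\end{theorem}

To prepare for the proof, put $s_N=iN(1-e^{is/N})$, so that $s_N\to s$. For non-resonant parameters, $\Re s>0$ and large $N$, (\ref{exp1}) reads
\begin{equation}\label{finite}
\frac{A_N(s/N)}{M_N(\sigma)}=\sum_{m,l}T^N_{m,l}\,s_N^{e_m+l},\qquad
T^N_{m,l}=\frac{K_m}{M_N(\sigma)N^{e_m}}\Big(\frac{-i}N\Big)^lf^N_{m,l}.
\end{equation}
Here $f^N_{m,l}$ is the coefficient of $x^l$ in $(1-x)^{-Nb/2}F_m(a,b,c;x)$, and $T^N_{m,l}=0$ for $m>N$. The small denominators are measured by
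\[
\delta_J=\min\Big(1,\ \min_{0\le j\le J}\|\sigma+\ga j\|\Big).
\]

\begin{lemma}\label{bound}
Let the parameters range over a compact admissible set. Where $\delta_{2m+l}>0$, we have $T^N_{m,l}\to T_{m,l}$ locally uniformly. For every $R\ge1$ there are $C_R$ and $N_R$ such that, for all $m,l$ and $N\ge N_R$,
\begin{equation}\label{est}
|T^N_{m,l}|,\ |T_{m,l}|\ \le\ C_R\,R^{-m^2-l}\,\delta_{2m+l}^{-m-2\sqrt l}.
\end{equation}
\end{lemma}

\begin{proof}
Constants $C$ below are independent of $N,m,l$ and $R$. Write $\delta=\delta_{2m+l}$.

\emph{The prefactor.} By (\ref{Mor}),
\begin{equation}\label{ratio}
\frac{M_{N-m}(\sigma+2\ga m)}{M_N(\sigma)}=\Omega_m\prod_{j=0}^{m-1}\frac{\Gamma(\sigma+1+\ga(N+j))}{\Gamma(\ga(N-j))}.
\end{equation}
For fixed $m$ the product is asymptotic to $(\ga N)^{e_m}$. Moreover $c/N\to-\ga$ and $N^{-|\la|}P_\la(1^{N-m})\to\pi_\la$. Together these give $T^N_{m,l}\to T_{m,l}$.

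We have $|\Gamma(z)|\le\Gamma(\Re z)$ for $\Re z>0$, and $\Gamma(y+h)/\Gamma(y)\le(y+h)^h$ for $y,h>0$. So for every $m\le N$ the product in (\ref{ratio}) is at most $(CN)^{\Re e_m}$ in modulus. Stirling's formula gives
\[
|\Omega_m|\le C^{1+m^2}(1+m)^{-\ga m^2}.
\]
Since $|\sin\pi z|\ge2\|z\|$, (\ref{W}) gives $|W_m|\le C^m\delta^{-m}$. Finally, the integral (\ref{Sel}) gives $|S_m(a,b)\langle f\rangle_m^{a,b}|\le C^m\sup_{[0,1]^m}|f|$. It remains to bound the quantity being averaged, uniformly in $u\in[0,1]^m$.

\emph{The quotient $r_\la$.} Let $|\la|=l$. Each box contributes a factor $1+\Delta/z$. Here $\Delta=\frac\sigma2+\ga m-i\kappa$, so that $|\Delta|\le C(1+m)$. For the box $(p,q)$ we have $z=q-1-\sigma-\ga(2m+p-1)$, so that $|z|\ge\delta$.

The diagram has at most $\sqrt l$ diagonal hooks. It is therefore a disjoint union of at most $2\sqrt l$ segments of rows and columns. Along a segment with $k$ boxes, the values $z$ form an arithmetic progression with real step of size at least $h=\min(1,\ga)$. If they are arranged by increasing $|\Re z|$, the $(j+1)$th has modulus at least $jh/2$. With $\Delta'=\lceil2|\Delta|/h\rceil$, the segment thus contributes at most
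\[
\Big(1+\frac{|\Delta|}\delta\Big)\prod_{j=1}^{k-1}\Big(1+\frac{\Delta'}j\Big)\le\frac{1+|\Delta|}\delta\,2^{k+\Delta'}\le\frac{2^kC^{1+m}}\delta .
\]
As $2(1+m)\sqrt l\le(1+m)^2+l$, we conclude that
\begin{equation}\label{rl}
|r_\la|\le C^{1+m^2+l}\,\delta^{-2\sqrt l}.
\end{equation}

\emph{The Jack polynomials.} Let $N\ge2R$. We combine the Cauchy--Schwarz inequality with (\ref{Cauchy}), a device also used for the circular ensemble in \cite{Go}. It gives
\begin{align*}
\Big(\frac R{2N}\Big)^l\sum_{|\la|=l}|P_\la(1^n)Q_\la[Y]|
&\le\exp\Big(\frac\ga2\sum_{k\ge1}\frac{n^2(R/N)^{2k}+4^{-k}|p_k[Y]|^2}k\Big)\\
&\le e^{\ga R^2}C^{1+m^2},
\end{align*}
because $n\le N$ and $|p_k[Y]|\le|b|/\ga+2m$.

The remaining factor is $(1-x)^{-Nb/2}\prod_j(1-xu_j)^c$. On $|x|\le R/N$ it is at most $e^{CR(1+m)}$ in modulus, since $|c|\le CN$. Its $l$th Taylor coefficient is therefore at most $e^{CR(1+m)}(N/R)^l$.

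Multiplying the two series and collecting the bounds, we obtain
\[
|T^N_{m,l}|\le B_R^{1+m^2}(1+m)^{-\ga m^2}(C/R)^l\,\delta^{-m-2\sqrt l}
\]
for some $B_R$. The factor $(1+m)^{-\ga m^2}$ decays faster than any exponential of $m^2$. Replacing $R$ by $CR$ therefore gives (\ref{est}) for $T^N_{m,l}$, and the bound passes to the limit.
\end{proof}

We shall use (\ref{est}) in the following form. Since $\log(1+m+l)\le m+\sqrt l$, for fixed $c_1,\tau_1>0$ and every $R$,
\begin{equation}\label{tame}
\delta_{2m+l}\ge c_1(1+m+l)^{-\tau_1}\quad\Longrightarrow\quad|T^N_{m,l}|,\ |T_{m,l}|\le C'_RR^{-m^2-l}
\end{equation}
for $N\ge N'_R$. This is to be set against the bound $|s^{e_m+l}|\le C^{m^2+l}$, valid on compact subsets of the Riemann surface.

\begin{proof}[Proof of Theorem \ref{thm2}]
Deform $(a,b)$ to $(a+\frac\ep2,b+\frac\ep2)$, so that $\sigma$ becomes $\sigma+\ep$ and $e_m$ becomes $e_m+m\ep$. We keep $|\ep|\le\varrho_0$, where $\varrho_0\le\frac14$ is so small that the parameters remain admissible. Write
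\[
\Theta_{m,l}(\ep)=T_{m,l}(\ep)s^{e_m+m\ep+l},\qquad\Sigma_\Lambda(\ep)=\sum_{\Re e_m+l<\Lambda}\Theta_{m,l}(\ep).
\]
For small $\ep$ the deformed value of $\delta_{2m+l}$ is at least $|\ep|$. By (\ref{est}) the pole of $T_{m,l}(\ep)$ at $0$ then has order at most $m+2\sqrt l$. This bounds the degree of $\Pi_{m,l}$.

\emph{Step 1: circles that avoid the resonances.} For $|\ep|=r\le\frac14$ we have
\begin{equation}\label{tri}
\|\sigma+\ep+\ga j\|\ge\big|\,r-\|\sigma+\ga j\|\,\big|.
\end{equation}
Let $0<\varrho\le\varrho_0$. The set of $r$ for which the right side is less than $\varrho/(10(1+j)^2)$, for some $j\ge0$, has measure at most $\pi^2\varrho/30<\varrho/2$. So there is $r\in[\varrho/2,\varrho]$ such that
\begin{equation}\label{good}
\delta_J\ge\frac{\varrho}{10(1+J)^2}\qquad\text{for all $J$, at every point of $|\ep|=r$.}
\end{equation}
Call such a circle \emph{good}.

On a good circle, (\ref{tame}) allows us to let $N\to\infty$ term by term in (\ref{finite}), uniformly in $\ep$. The limit is
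\begin{equation}\label{circ}
\cA_\ep(s)=\sum_{m,l}\Theta_{m,l}(\ep).
\end{equation}
The left side of (\ref{finite}) is holomorphic in $\ep$. By Cauchy's formula its limit $\cA_\ep(s)$ therefore exists inside the circle too, and is holomorphic in $\ep$. The series (\ref{circ}) converges locally uniformly on the Riemann surface of $\log s$, so the same formula continues $\cA_\ep$ to that surface. By analytic continuation in $s$, (\ref{circ}) holds there on every smaller good circle as well. We have $\cA=\cA_0$.

\emph{Step 2: proof of {\rm(i)}, and cancellation of poles.} Given $\Lambda$, choose a good circle so small that two conditions hold. First, the finitely many terms of $\Sigma_\Lambda$ have no pole on or inside it other than $0$. Second, all other terms satisfy $\Re(e_m+m\ep)+l\ge\Lambda-1$ on it. The second can be arranged because $\Re e_m\ge\ga m(m-1)$. For $0<s\le1$ and each integer $p\ge0$, (\ref{tame}) and (\ref{circ}) then give
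\[
\frac1{2\pi i}\oint\ep^{p-1}\cA_\ep(s)\,d\ep=\operatorname*{Res}_{\ep=0}\,\ep^{p-1}\Sigma_\Lambda(\ep)+O(s^{\Lambda-1}).
\]
The case $p=0$ is (i).

For $p\ge1$ the left side is zero, and $\Lambda$ is arbitrary. Asymptotic expansions in the functions $s^\zeta(\log s)^j$ are unique. Hence the finite sum of those $\Theta_{m,l}$ which share a given value of $e_m+l$ has no pole at $\ep=0$. This argument applies at every admissible point. Consequently, for each $|\ep_0|\le\varrho_0$,
\begin{equation}\label{cancel}
\sum_{e_m+m\ep_0+l=\zeta}\Theta_{m,l}(\ep)\quad\text{is regular at $\ep=\ep_0$, for every $\zeta\in\CC$.}
\end{equation}

\emph{Step 3: proof of {\rm(ii)}.} Only $O(\sqrt k)$ of the numbers $\Re e_m+l$ lie in $[k-1,k+2]$. So there is $\Lambda_k\in[k,k+1]$ at distance at least $c_2k^{-1/2}$ from all of them, where $c_2>0$ is independent of $k$.

Take $\varrho=c_3/k$ with $c_3>0$ small. As $\ep$ ranges over $|\ep|\le\varrho$, none of the numbers $\Re(e_m+m\ep)+l$ crosses $\Lambda_k$. Indeed, those with $m\le C\sqrt k$ move by less than $c_2k^{-1/2}$, and the others stay above $k+2$ if $C$ is large. At each point $\ep_0$ of this disc, $\Sigma_{\Lambda_k}$ is therefore a sum of complete groups (\ref{cancel}). Thus $\Sigma_{\Lambda_k}$ is holomorphic in the disc, and $\Sigma_{\Lambda_k}(0)$ is the partial sum of (\ref{main}).

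By the maximum principle, $|\cA_0-\Sigma_{\Lambda_k}(0)|$ is at most the maximum of
\[
\sum_{\Re e_m+l\ge\Lambda_k}|\Theta_{m,l}(\ep)|
\]
on a good circle of radius between $\varrho/2$ and $\varrho$. Every term of this sum has $k\le C(1+m+l)^2$. By (\ref{good}) it therefore has $\delta_{2m+l}\ge c_1(1+m+l)^{-4}$, with $c_1$ \emph{independent of $k$}. By (\ref{tame}) the sum is bounded by the tail of one fixed convergent series, and so it tends to zero. This proves (ii).

\emph{Step 4: proof of {\rm(iii)}.} We may assume $c_0\le\varrho_0$. For given $m,l$ put $r=\frac12c_0(1+2m+l)^{-\tau}$. By (\ref{tri}), $\delta_{2m+l}\ge|\ep|$ for $|\ep|\le r$. So $\Theta_{m,l}$ has no pole in $0<|\ep|\le r$, and its constant term is its mean over $|\ep|=r$. On this circle (\ref{tame}) applies, with constants independent of $m$ and $l$. Absolute convergence follows.
\end{proof}

We now specialise to the $\Sine$ process. Let $\mathcal N(s)$ be the number of its points in $[0,s]$.

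\begin{proposition}\label{sine}
For every $\beta>0$ and $s>0$ the following hold.

{\rm(a)} $\mathbb E\,\eta^{\mathcal N(s)}$ is given by {\rm(\ref{main})} with $a=b=\kappa=0$. The exponents are $e_m=m+\beta m(m-1)/2$. The probability of exactly $k$ points in $[0,s]$ is obtained by taking the coefficient of $\eta^k$ term by term.

{\rm(b)} $\rho_2(0,s)/(C_\beta s^\beta)$ is given by {\rm(\ref{main})} with $a=b=\beta$, $\kappa=0$, $\eta=1$. The exponents are $e_m=m+\beta m(m+3)/2$, and
\[
C_\beta=\frac{\ga^\beta\,\Gamma(1+\ga)^3}{4\pi^2\,\Gamma(1+\beta)\Gamma(1+3\ga)}.
\]

Both series are asymptotic as $s\downarrow0$, and converge for all $s$ in the sense of Theorem \ref{thm2}{\rm(ii)}. They converge absolutely unless $\beta$ is a Liouville number; in particular they do so for all rational $\beta$.
\end{proposition}

\begin{proof}
For $a=b=\kappa=0$, the quotient $A_N(s/N)/M_N(0)$ is the generating function for the number of points $N\theta_l$ in $[0,s]$. These points converge in distribution to $\Sine$ \cite{KS,Na,VV}. So the limit is $\mathbb E\,\eta^{\mathcal N(s)}$ for $|\eta|\le1$. The limit is entire in $\eta$, so the identity holds for all $\eta$. Since the convergence in Theorem \ref{thm2}(ii) is locally uniform in $\eta$, coefficients may be extracted. This proves (a).

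For the ensemble with $N+2$ points, the pair correlation of the points $N\theta_l$ is
\[
\frac{(2\sin(s/2N))^\beta}{4\pi^2N^2}\cdot\frac{M_N(2\beta)}{M_{N+2}(0)}\cdot\frac{A_N(s/N)}{M_N(2\beta)},
\]
with the parameters of (b). Apply Theorem \ref{thm2}, together with (\ref{ratio}) for $m=2$, $\sigma=0$. This shows that the expression tends to $C_\beta s^\beta\cA(s)$, locally uniformly in $s>0$. By (a) with $\eta=2$ and rotation invariance, the number of points in any bounded interval has an exponential moment bounded in $N$. The second moment measures therefore converge to that of $\Sine$, which proves (b).

In both cases $\sigma+\ga j$ is an integer multiple of $\beta/2$. So the condition in Theorem \ref{thm2}(iii) holds whenever $\beta$ is not a Liouville number.
\end{proof}

\begin{remark}
If $\beta$ is irrational and not a Liouville number, no logarithms occur in (b) and each $G_m$ is entire. In that case
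\[
\frac{\rho_2(0,s)}{C_\beta s^\beta}=G_0(s)+W_1V_1\,s^{1+2\beta}G_1(s)+W_2V_2\,s^{2+5\beta}G_2(s)+\cdots,
\]
where $G_m(0)=1$ and
\begin{gather*}
G_0(s)=1-\frac{\beta^2s^2}{40(2\beta-1)}+\cdots,\qquad
V_1=\frac{\ga^{2\beta}\,\Gamma(1+\ga)\Gamma(1+\beta)^4}{2\pi\,\Gamma(2+2\beta)\Gamma(1+2\beta)\Gamma(1+5\ga)},\\
W_1=1-\frac1{\cos\pi\beta},\qquad
W_2=\frac{\sin\pi\beta\,(\cos\pi\beta-1)(4\cos^2\pi\beta-3)}{\cos(3\pi\beta/2)\,\sin(5\pi\beta/2)}.
\end{gather*}
The coefficients of $s^2$ and $s^{1+2\beta}$ agree with those of \cite{Fa1} and \cite{Fa2}, obtained there for $\beta>\frac12$ and $\beta<\frac12$ respectively. At $\beta=\frac12$ their poles cancel and leave the term $\frac1{160}s^2\log s$ of \cite{Fa2}. The pole of $W_2$ at $\beta=\frac25$, where $2+5\beta=4$, accounts for the factor $5\beta-2$ in the denominator of the $s^4$ coefficient in \cite{Fa3}. At $\beta=1$ one finds $W_1V_1=1/(180\pi)$, in agreement with the classical formula for the orthogonal ensemble.
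\end{remark}

\begin{remark}
We have not determined whether the bracketing in Theorem \ref{thm2}(ii) is really needed when $\beta$ is a Liouville number.
\end{remark}

\end{document}
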